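\documentclass{amsart}
\usepackage{amssymb}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=450pt,heightrounded]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline{\Omega}}
\newcommand{\Path}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title{Gradient curves of a $p$-harmonic function from the Hahn--Banach theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $p$-harmonic function on a metric measure space need not solve a differential
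equation, but it still has flow lines. Eriksson-Bique and Sarsa proved that its
gradient is represented by a measure on gradient curves running from boundary to
boundary. They obtain this measure as an iterated limit of solutions to
regularized minimax problems. We construct it in one step. Their generalized
modulus, viewed as a function of the prescribed lower bound, gives a sublinear
functional on continuous functions on a locally compact space of paths. A linear
functional that supports it at the boundary data yields the required measure.
The argument does not need the boundary of the domain to have measure zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Outline}
This note gives a short proof of the main theorem of Eriksson-Bique and Sarsa
\cite[Theorem 1.2]{EBS}, which associates to a $p$-harmonic function a measure
on its gradient curves. The measure comes from one application of the
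Hahn--Banach theorem, followed by the Riesz representation theorem. The proof
uses only textbook measure theory and the basic facts on upper gradients listed
in Section~\ref{ssec:facts}. No result of \cite{EBS} is assumed.

\subsection{Gradient curves}
If $u$ is a smooth $p$-harmonic function without critical points in a Euclidean
domain, the field $|\nabla u|^{p-2}\nabla u$ is divergence free. Its flow lines
decompose the measure $|\nabla u|^{p-1}dx$, and along each of them $u$ grows at
the rate $|\nabla u|$. In a metric measure space $X=(X,d,\mu)$ the role of
$|\nabla u|$ is taken by the minimal $p$-weak upper gradient $g_u$, and
$p$-harmonic functions are defined by minimizing $\int g_u^p\,d\mu$; see
\cite{Sh,BB}. The flow lines are replaced by \emph{gradient curves}, along which
the upper gradient inequality is an equality.

Write $\Curv(\cOm)$ for the space of arc-length parametrized rectifiable curves
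$\gamma\colon[0,\ell_\gamma]\to\cOm$. Precise definitions are given in
Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and let $X$ be a complete, doubling $p$-Poincar\'e space. Let
$u\in N^{1,p}_{\loc}(\Om')$ be $p$-harmonic in a domain $\Om'\subset X$, and let
$\Om\subset\subset\Om'$ be a bounded domain in which $u$ is nonconstant. Then
the family
\[
\Gamma:=\{\gamma\in\Curv(\cOm):\gamma(0),\gamma(\ell_\gamma)\in\partial\Om\}
\]
carries a $\sigma$-finite Borel measure $\eta^*$ with the following properties.
\begin{enumerate}
\item The energy of $u$ satisfies
\[
\|g_u\|_{L^p(\Om)}=\int_\Gamma|u(\gamma(0))-u(\gamma(\ell_\gamma))|\,d\eta^*.
\]
\item $\eta^*$-a.e.\ curve $\gamma$ is a simple, nonconstant gradient curve of
$u$, so that
\[
|u(\gamma(0))-u(\gamma(\ell_\gamma))|=\int_\gamma g_u\,ds.
\]
\item Every Borel set $E\subset\cOm$ satisfies
\[
\int_\Gamma\int_\gamma\one_E\,ds\,d\eta^*
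=\int_{E\cap\Om}\Big(\frac{g_u}{\|g_u\|_{L^p(\Om)}}\Big)^{p-1}d\mu.
\]
Moreover, $\mu$-a.e.\ point of $\{x\in\Om:g_u(x)\ne0\}$ lies on a nonconstant
gradient curve of $u$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For $X$, $\Om'$ and $u$ as above, $\mu$-a.e.\ point of
$\{x\in\Om':g_u(x)\neq0\}$ lies on a nonconstant gradient curve of $u$.
\end{corollary}

\begin{remark}
In \cite{EBS} it is also assumed that $\mu(\partial\Om)=0$. In that case
$E\cap\Om$ may be replaced by $E$ in (3), and Theorem~\ref{thm:main} becomes
their statement. The measure $\eta^*$ can be infinite
\cite[Example 6.13]{EBS}.
\end{remark}

\subsection{The dual problem}
We work on a space $Y$ of $1$-Lipschitz paths from $\partial\Om$ to
$\partial\Om$, and we let $A\rho(\gamma)$ be the time integral of a density
$\rho$ along $\gamma$. For a function $\phi$ on $Y$ consider
\[
M(\phi)=\inf\{\|\rho\|_{L^p(\Om)}:\rho\ge0,\ A\rho\ge\phi\text{ on }Y\}.
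\]
Let $b(\gamma)$ be the absolute difference of the values of $u$ at the ends of
$\gamma$. Minimality of $u$ gives $M(b)\geq\|g_u\|_{L^p(\Om)}$. Since $M$ is
sublinear, there is a linear functional $\Lambda\le M$ with $\Lambda(b)=M(b)$.
It is positive, so it defines a measure $\eta$, and we shall see that
\[
\|g_u\|_{L^p(\Om)}\le\int_Y b\,d\eta\le\int_Y Ag_u\,d\eta\le\|g_u\|_{L^p(\Om)}.
\]
The theorem is read off from the equalities in this chain.

The proof in \cite{EBS} keeps $b$ fixed and exhausts $\Gamma$ by compact
families. On each family it compares Borel and continuous densities and solves a
minimax problem. It then proves strong convergence of the extremal densities,
and passes to the limit in the measures twice, using Prokhorov's theorem. Two
choices make all of these steps unnecessary. First, we let the lower bound
$\phi$ vary in a vector space that contains $b$. This produces one functional,
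already optimal, for the whole noncompact family. Second, we allow speeds below
one. The space of paths is then locally compact, and $A$ preserves continuity.
Unit speed is recovered at the end from optimality.

Several ideas in the proof come from earlier work.
\begin{itemize}
\item The generalized modulus problem is due to \cite{EBS}. So are its
comparison with the Dirichlet problem through an extension of McShane type, the
bounds for very long and very short curves, and the use of equality in
H\"older's inequality; see Lemma 4.2 and Propositions 6.8 and 6.10 there. We
prove the versions that we need.
\item The duality between modulus and measures on curves is due to Ambrosio, Di
Marino and Savar\'e \cite{ADS}. They already use the Hahn--Banach and Riesz
theorems for compact families, and reach other families through Choquet's
capacitability theorem. They also consider time integrals along parametrized
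curves. For other treatments see \cite{Sav,HKMM,AILP1}. A related duality for
divergence measures, which uses the superposition principle for metric currents,
is developed in \cite{AILP2}.
\item Producing a measure from a linear functional below a sublinear covering
functional is the method of Howroyd's proof of Frostman's lemma \cite{How}; see
\cite[Chapter 8]{Mat}. Working with $1$-Lipschitz curves and deducing unit speed
afterwards is a device from Smirnov's decomposition of solenoidal charges
\cite{Smi}.
\end{itemize}

\subsection{Structure of the note}
Section~\ref{sec:prelim} fixes the notation and introduces the space of paths.
Section~\ref{sec:modulus} bounds $M(b)$ from below, and it is the only place
where the minimality of $u$ enters. Section~\ref{sec:dual} constructs the
measure, and Section~\ref{sec:proof} shows that it lives on gradient curves.

\section{Preliminaries}\label{sec:prelim}

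From now on $X$, $p$, $u$ and $\Om$ are as in Theorem~\ref{thm:main}, and
$q=p/(p-1)$. Thus $\cOm$ is a compact subset of $\Om'$. A \emph{density} is a
Borel function $\rho\colon\cOm\to[0,\infty]$. We write
$\|\rho\|_p:=\|\rho\|_{L^p(\Om)}$, so this norm ignores the values on
$\partial\Om$. We use the convention $0\cdot\infty=0$.

\subsection{Curves, upper gradients and \texorpdfstring{$p$}{p}-harmonic functions}
If $\gamma\colon[0,T]\to X$ is Lipschitz with metric speed $|\gamma'|$, then
$\int_\gamma\rho\,ds=\int_0^T\rho(\gamma(t))|\gamma'|(t)\,dt$. As in
\cite{EBS,Sav}, the metric on $\Curv(\cOm)$ is
\[
d_{\Curv}(\gamma,\sigma):=\inf_{\alpha,\beta}\max_{0\le s\le1}
d\big(\gamma(\alpha(s)\ell_\gamma),\sigma(\beta(s)\ell_\sigma)\big),
\]
where $\alpha,\beta$ range over the continuous nondecreasing surjections of
$[0,1]$ onto itself.

A Borel function $\rho\ge0$ is an \emph{upper gradient} of a real-valued
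function $v$ if
\begin{equation}\label{eq:ug}
|v(x)-v(y)|\le\int_\gamma\rho\,ds
\end{equation}
for every rectifiable curve $\gamma$ with endpoints $x$ and $y$. It is a
\emph{$p$-weak upper gradient} if the curves violating \eqref{eq:ug} form a
family of zero $p$-modulus. The space $N^{1,p}$ consists of the $p$-integrable
functions that have a $p$-integrable upper gradient. Each
$v\in N^{1,p}_{\loc}$ has an a.e.\ minimal $p$-weak upper gradient
$g_v\in L^p_{\loc}$, and this notion commutes with restriction to open sets
\cite[Chapter 2]{BB}. That $u$ is \emph{$p$-harmonic} means that $u$ is
continuous and
\[
\int_{\{\varphi\ne0\}}g_u^p\,d\mu\le\int_{\{\varphi\ne0\}}g_{u+\varphi}^p\,d\mu
\]
for all Lipschitz functions $\varphi$ with compact support in $\Om'$.

We fix a Borel representative $g$ of $g_u$. A curve is a \emph{gradient curve}
of $u$ if the pair $(u,g)$ satisfies \eqref{eq:ug} on all of its subcurves, with
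equality on the whole curve. By the triangle inequality, equality then holds on
every subcurve.

\subsection{Standard facts}\label{ssec:facts}
We use the following four facts.
\begin{itemize}
\item[(F1)] \emph{There is a density $h\ge g$ with $\|h\|_p<\infty$ such that
$(u,g)$ satisfies \eqref{eq:ug} on all subcurves of any curve $\gamma$ in $\cOm$
with $\int_\gamma h\,ds<\infty$. In particular, $h$ is an upper gradient of $u$
in $\cOm$.} Indeed, for each family of zero $p$-modulus there is a nonnegative
Borel function in $L^p$ with infinite integral over every curve of the family
\cite[Lemma 5.2.8]{HKST}. Add such a function to $g$.

\item[(F2)] \emph{We have $\|g\|_p>0$.} Otherwise the Poincar\'e inequality
would make the continuous function $u$ locally constant in the connected set
$\Om$.

\item[(F3)] \emph{If $\varphi\in N^{1,p}(X)$ vanishes outside $\Om$, then
$\|g\|_p\le\|g_{u+\varphi}\|_p$.} This is the usual equivalent form of the
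definition of $p$-harmonicity \cite[Proposition 7.9]{BB}. It holds because
Lipschitz functions with compact support in $\Om$ are dense among such $\varphi$.

\item[(F4)] \emph{For each density $\rho$ with $\|\rho\|_p<\infty$ and each
$\varepsilon>0$ there is a lower semicontinuous density $\tilde\rho\ge\rho$ with
$\|\tilde\rho\|_p\le\|\rho\|_p+\varepsilon$.} This is the
Vitali--Carath\'eodory theorem for the finite measure $E\mapsto\mu(E\cap\Om)$ on
$\cOm$: write $\rho^p=\sum_ic_i\one_{E_i}$ with $c_i>0$, and enlarge the Borel
sets $E_i$ to relatively open sets.
\end{itemize}

\subsection{The space of paths and the operator \texorpdfstring{$A$}{A}}
A \emph{path} is a $1$-Lipschitz map $\gamma\colon[0,T_\gamma]\to\cOm$ with
$0\le T_\gamma<\infty$ and $\gamma(0)\in\partial\Om$. We give the set $\Path$ of
paths the metric
\[
D(\gamma,\sigma):=|T_\gamma-T_\sigma|
+\max_{0\le s\le1}d\big(\gamma(sT_\gamma),\sigma(sT_\sigma)\big).
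\]
The map $(\gamma,s)\mapsto\gamma(sT_\gamma)$ is continuous on
$\Path\times[0,1]$, and the sets $\{T_\gamma\le n\}$ are compact by the
Arzel\`a--Ascoli theorem. For a density $\rho$ put
\[
A\rho(\gamma):=\int_0^{T_\gamma}\rho(\gamma(t))\,dt
=T_\gamma\int_0^1\rho(\gamma(sT_\gamma))\,ds.
\]
The second expression shows that $A\rho$ is Borel on $\Path$, that it is lower
semicontinuous if $\rho$ is, and that it is finite and continuous if $\rho$ is.
Since $|\gamma'|\le1$, we have $\int_\gamma\rho\,ds\le A\rho(\gamma)$, with
equality if $\gamma$ has unit speed.

The paths that return to the boundary form the space
\[
Y:=\{\gamma\in\Path:T_\gamma>0,\ \gamma(T_\gamma)\in\partial\Om\}.
\]
The sets $Y_n:=\{\gamma\in Y:1/n\le T_\gamma\le n\}$ are compact and their
interiors in $Y$ cover $Y$. Hence $Y$ is locally compact and $\sigma$-compact.
The function
\[
b(\gamma):=|u(\gamma(0))-u(\gamma(T_\gamma))|
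\]
is bounded and continuous on $Y$, and $b\le Ah$ by (F1).

\section{\texorpdfstring{$p$}{p}-harmonic functions and the modulus functional}
\label{sec:modulus}

For $\phi\colon Y\to\R$ define
\[
M(\phi):=\inf\{\|\rho\|_p:\rho\text{ is a density and }A\rho\ge\phi\text{ on }Y\}.
\]
The functional $M$ is nonnegative, subadditive and positively homogeneous, and
$M(\phi)=0$ if $\phi\le0$. Also $M(b)\le\|h\|_p<\infty$.

\begin{proposition}\label{prop:lower}
We have $\|g\|_p\le M(b)$.
\end{proposition}

\begin{proof}
Let $\rho$ be a density with $\|\rho\|_p<\infty$ and $A\rho\ge b$ on $Y$. We
must show that $\|g\|_p\le\|\rho\|_p$, and by (F4) we may assume that $\rho$ is
lower semicontinuous. Then $F(\gamma):=u(\gamma(0))+A\rho(\gamma)$ is lower
semicontinuous on $\Path$. For $x\in\cOm$ let
\[
w(x):=\inf\{F(\gamma):\gamma\in\Path,\ \gamma(T_\gamma)=x\},
\qquad v(x):=\min\{w(x),\max_{\cOm}u\},
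\]
where $\inf\emptyset=\infty$. The function $v$ is bounded. It is Borel, since
$\{w<t\}$ is the set of endpoints of the paths in the $\sigma$-compact set
$\bigcup_n\{F\le t-1/n,\ T_\gamma\le n\}$.

Let $x\in\partial\Om$. The path of duration zero at $x$ has $F=u(x)$. Every
other path $\gamma$ ending at $x$ lies in $Y$, so
$F(\gamma)\ge u(\gamma(0))+b(\gamma)\ge u(x)$. Thus $v=u$ on $\partial\Om$.

If $\sigma\in\Curv(\cOm)$ runs from $x$ to $y$, appending it to the paths that
end at $x$ gives $w(y)\le w(x)+\int_\sigma\rho\,ds$. The same inequality follows
for the truncation $v$. As $\sigma$ can be reversed, $\rho$ is an upper gradient
of $v$ in $\cOm$.

It remains to check that $v$ is a competitor for $u$. The function $v-u$
vanishes on $\partial\Om$ and has the upper gradient $\rho+h$ in $\cOm$. Let
$\varphi$ and $G$ equal $v-u$ and $\rho+h$ in $\Om$, and zero in
$X\setminus\Om$. Then $(\varphi,G)$ satisfies \eqref{eq:ug} on curves in $\Om$.
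If $\sigma\in\Curv(X)$ meets $X\setminus\Om$, let $t_0\le t_1$ be the first and
last times at which it does so. Then
\[
|\varphi(\sigma(0))|\le\int_0^{t_0}G(\sigma(t))\,dt
\quad\text{and}\quad
|\varphi(\sigma(\ell_\sigma))|\le\int_{t_1}^{\ell_\sigma}G(\sigma(t))\,dt.
\]
Indeed, either $t_0=0$ and $\varphi(\sigma(0))=0$, or
$\sigma([0,t_0))\subset\Om$ and $\sigma(t_0)\in\partial\Om$; the other end is
symmetric. So $G$ is an upper gradient of $\varphi$ in $X$, and
$\varphi\in N^{1,p}(X)$. Since $u+\varphi=v$ in $\Om$, (F3) yields
$\|g\|_p\le\|g_v\|_p\le\|\rho\|_p$.
\end{proof}

\section{Duality}\label{sec:dual}

\begin{proposition}\label{prop:dual}
There are a Radon measure $\eta$ on $Y$ and a nonnegative function
$f\in L^q(\Om)$ with $\|f\|_{L^q(\Om)}\le1$ such that
\begin{equation}\label{eq:dual}
M(b)\le\int_Yb\,d\eta
\qquad\text{and}\qquad
\int_YA\rho\,d\eta=\int_\Om\rho f\,d\mu\quad\text{for every density }\rho.
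\end{equation}
\end{proposition}

\begin{proof}
Let $V:=C_c(Y)+\R b$. Each $\phi\in C_c(Y)$ is supported in some $Y_n$, so
$\phi\le A\rho$ for the constant density $\rho=n\|\phi\|_\infty$. Hence $M$ is a
finite sublinear functional on $V$. On the line $\R b$ it dominates the linear
functional $tb\mapsto tM(b)$. By the Hahn--Banach theorem there is a linear
functional $\Lambda$ on $V$ with
\[
\Lambda\le M\qquad\text{and}\qquad\Lambda(b)=M(b).
\]
If $\phi\in V$ is nonnegative, then $-\Lambda(\phi)\le M(-\phi)=0$. The Riesz
representation theorem \cite[Theorems 2.14 and 2.18]{Rud} therefore gives a
Radon measure $\eta$ on $Y$ with $\Lambda(\phi)=\int_Y\phi\,d\eta$ for all
$\phi\in C_c(Y)$. Fix cutoffs $\chi_n\in C_c(Y)$ with
$\one_{Y_n}\le\chi_n\le1$.

To prove the inequality in \eqref{eq:dual}, consider the densities
\[
\rho_n:=\frac{\|b\|_\infty}{n}
+h\,\one_{\{x\in\cOm\,:\,\dist(x,\partial\Om)\le1/n\}}.
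\]
If $T_\gamma>n$, then $A\rho_n(\gamma)\ge\|b\|_\infty$. If $T_\gamma<1/n$, then
$\gamma$ stays within distance $1/n$ of $\partial\Om$, and so
$A\rho_n(\gamma)\ge Ah(\gamma)\ge b(\gamma)$. Thus $A\rho_n\ge b-\chi_nb$ on all
of $Y$, and
\[
M(b)=\Lambda(\chi_nb)+\Lambda(b-\chi_nb)\le\int_Yb\,d\eta+\|\rho_n\|_p.
\]
Every point of $\Om$ has positive distance to $\partial\Om$, so
$\|\rho_n\|_p\to0$ by dominated convergence.

To prove the identity in \eqref{eq:dual}, define a Borel measure on $\cOm$ by
$\nu(E):=\int_YA\one_E\,d\eta$. Then $\int\rho\,d\nu=\int_YA\rho\,d\eta$ for
every density $\rho$. If $\rho\in C(\cOm)$ is nonnegative, then
$\chi_nA\rho\in C_c(Y)$, and Fatou's lemma gives
\[
\int\rho\,d\nu\le\liminf_{n\to\infty}\Lambda(\chi_nA\rho)
\le\liminf_{n\to\infty}M(\chi_nA\rho)\le\|\rho\|_p.
\]
So $\nu$ is finite and $|\int\rho\,d\nu|\le\|\rho\|_p$ for all
$\rho\in C(\cOm)$. By the duality of $L^p$ and $L^q$, there is $f$ in the closed
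unit ball of $L^q(\Om)$ with $\int\rho\,d\nu=\int_\Om\rho f\,d\mu$ for all such
$\rho$. Continuous functions determine a finite signed measure on $\cOm$.
Therefore $\nu=f\one_\Om\,\mu$ and $f\ge0$.
\end{proof}

\section{Gradient curves for \texorpdfstring{$p$}{p}-harmonic functions}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta$ and $f$ from Proposition~\ref{prop:dual}. Since
$\int_YAh\,d\eta\le\|h\|_p<\infty$, we have $Ah(\gamma)<\infty$ for
$\eta$-a.e.\ $\gamma$. For these paths (F1) gives
\begin{equation}\label{eq:pointwise}
b(\gamma)\le\int_\gamma g\,ds\le Ag(\gamma)<\infty.
\end{equation}
Combining this with Proposition~\ref{prop:lower}, \eqref{eq:dual} and H\"older's
inequality, we find
\begin{equation}\label{eq:chain}
\|g\|_p\le M(b)\le\int_Yb\,d\eta\le\int_YAg\,d\eta=\int_\Om gf\,d\mu\le\|g\|_p.
\end{equation}
Hence equality holds throughout. In particular $b=Ag$ holds $\eta$-a.e., and by
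(F2) and the equality case of H\"older's inequality,
\begin{equation}\label{eq:f}
f=\big(g/\|g\|_p\big)^{p-1}\quad\mu\text{-a.e.\ in }\Om.
\end{equation}
By \eqref{eq:dual} and \eqref{eq:f}, also $A\one_{\{g=0\}}=0$ holds $\eta$-a.e.
As $\eta$ is Radon and $Y$ is $\sigma$-compact, we can choose a $\sigma$-compact
set $S\subset Y$ with $\eta(Y\setminus S)=0$ on which
\[
Ah<\infty,\qquad b=Ag,\qquad A\one_{\{g=0\}}=0.
\]

Let $\gamma\in S$. Then $g(\gamma(t))>0$ for a.e.\ $t$, and equality in
\eqref{eq:pointwise} gives
\[
\int_0^{T_\gamma}g(\gamma(t))\big(1-|\gamma'|(t)\big)\,dt=0.
\]
Thus $|\gamma'|=1$ a.e., so $\ell_\gamma=T_\gamma>0$ and $\gamma\in\Gamma$. By
(F1) and equality in \eqref{eq:pointwise}, $\gamma$ is a gradient curve. It is
simple, because $|u(\gamma(s))-u(\gamma(t))|=\int_s^tg(\gamma(r))\,dr>0$
whenever $s<t$.

We have shown that $S\subset\Gamma$. Since $d_{\Curv}\le D$ on $S$, the two
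metrics induce the same topology on each $D$-compact subset of $S$. So $S$ is
$\sigma$-compact in $\Gamma$, and it has the same Borel subsets for both metrics.
Consequently
\[
\eta^*(B):=\eta(B\cap S),\qquad B\subset\Gamma\text{ Borel},
\]
defines a $\sigma$-finite Borel measure on $\Gamma$ that is concentrated on $S$.
This proves (2), and (1) is contained in \eqref{eq:chain}. As
$A\one_E(\gamma)=\int_\gamma\one_E\,ds$ on $S$, the identity in (3) follows from
\eqref{eq:dual} and \eqref{eq:f}.

Finally, let $N$ be the union of the images of the curves in $S$. It is a
continuous image of $S\times[0,1]$, so it is $\sigma$-compact and hence Borel.
For $E=\Om\setminus N$ the left side of the identity in (3) vanishes. Therefore
$g=0$ holds $\mu$-a.e.\ in $\Om\setminus N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The assumptions that $\Om$ is connected and that $u$ is nonconstant in $\Om$
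were used only for (F2). The proof above therefore applies to every open ball
$B\subset\subset\Om'$ with $\|g_u\|_{L^p(B)}>0$. Countably many such balls cover
$\{x\in\Om':g_u(x)\neq0\}$ up to a set of measure zero.
\end{proof}

\end{document}
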